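\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage[margin=1.4in]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PPP}{\mathcal{P}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Admissible merging of p-values: elementary proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Vovk, Wang, and Wang showed that every admissible homogeneous function
  for merging arbitrarily dependent p-values is induced by calibrators,
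  and that a strictly convex or strictly concave calibrator with suitable
  boundary values induces an admissible function.
  Their proofs rest on optimal transport duality and on the joint mixability
  theorem for monotone densities.
  We prove both results, at full strength, without either tool.
  The first follows from the minimax theorem for finite games.
  The second reduces to locating the minimum of a function of one variable,
  which we do by integrating an inequality along two line segments.
  As a by-product, the improved arithmetic merging function,
  whose status was left open, is shown to be admissible for three or more p-values.
\end{abstract}

\section{Introduction}

Several p-values for the same hypothesis often have to be merged into one
when nothing is known about their dependence.
The Bonferroni correction is valid in this situation, and so are the methods of
\citet{Ruger}, \citet{Hommel}, and \citet{VW20}.
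It is then natural to ask which valid methods are admissible,
that is, cannot be uniformly improved.

The general theory is due to \citet{VWW}, henceforth VWW, and has two main results.
The \emph{representation theorem} (their Theorem 5.1, with its symmetric version,
Theorem 5.2) says that an admissible homogeneous merging function
rejects when a weighted average of calibrated p-values is large.
The \emph{admissibility theorem} (their Theorem 6.2) is a partial converse
for strictly convex or concave calibrators.

The known proofs use heavy tools.
For the representation theorem, VWW first show that admissible functions
are precise and lower semicontinuous, and then apply multi-marginal transport duality,
with attainment, twice.
The later account in \citet[Theorem 12.15]{RW} also uses this duality twice.
For the admissibility theorem, VWW perturb $K$ densities and couple them
by the joint mixability theorem of \citet[Theorem 3.2]{WW16}.
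That theorem carries most of the difficulty.
It is proved by approximation with step densities and an induction on the number of steps,
and its precursor for identical marginals \citep{WW11} is also combinatorial.
\citet[Open Problem 2]{W15} describes these proofs and asks for analytic ones.
We know of no earlier proof of the admissibility theorem that avoids joint mixability.

This paper makes three contributions.
First, we obtain calibrators directly as a mixed strategy in a game
(Lemma~\ref{lem:game}), and the representation theorem follows in a few lines.
Second, we prove the admissibility theorem by showing that the calibrators supplied
by the game are unique.
The key step, Lemma~\ref{lem:linear}, replaces both the mixability theorem
and the perturbation argument; its proof is one-variable calculus.
Third, we show that the same scheme covers the linear calibrator
(Proposition~\ref{pr:arith}), which confirms a conjecture of VWW.
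No result of VWW and no result on transport or mixability is used in any proof.

Some of the ingredients are borrowed.
The closest work in spirit is that of \citet{Clerico},
who replaced transport duality by a separation argument for finitely supported
distributions in the characterization of e-merging functions due to \citet{W25}.
Mixtures of the functions $1_{[0,x]}/x$ go back to \citet{Khinchine},
and they underlie the shape functions of \citet{BR}.
The inequalities considered in Lemma~\ref{lem:linear} are those of the dual
formulation of mixability, for which see \citet[Section 2.2]{W15}.
Couplings in which one coordinate moves against all the others occur in \citet{WW11},
and the mixability of the uniform distribution,
which is behind the first of our two segments, is due to \citet{GR}.
What we believe to be new is the use of the game in Lemma~\ref{lem:game}
and the minimum argument in Lemma~\ref{lem:linear}.

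\section{P-merging functions and calibrators}
\label{sec:def}

We work on an atomless probability space with probability measure $Q$,
and $K\ge2$ is an integer.
A nonnegative random variable $P$ is a \emph{p-variable} if $Q(P\le\epsilon)\le\epsilon$
for every $\epsilon\in(0,1)$.
Let $\PPP^K$ be the set of all $K$-vectors of p-variables, with arbitrary dependence.
An increasing Borel function $F:[0,\infty)^K\to[0,\infty)$ is a \emph{p-merging function}
if $F(\bP)$ is a p-variable for every $\bP\in\PPP^K$.
It is \emph{admissible} if no other p-merging function $G$ satisfies $G\le F$;
admissibility within a class is defined by restricting $G$ to that class.
It is \emph{symmetric} if it is invariant under permutations of its arguments,
and \emph{homogeneous} if $F(t\bp)=tF(\bp)$ whenever $t\in(0,1]$ and $F(\bp)<1$.
Its \emph{rejection regions} are $R_\epsilon(F):=\{\bp:F(\bp)\le\epsilon\}$.

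A \emph{calibrator} is a decreasing function $f:[0,\infty)\to[0,\infty]$
that vanishes on $(1,\infty)$ and has $\int_0^1f\le1$.
It is \emph{admissible} if, moreover, it is upper semicontinuous,
$f(0)=\infty$, and $\int_0^1f=1$.
Let $\Delta_K$ be the set of probability vectors in $\R^K$.
Given $(\lambda_1,\dots,\lambda_K)\in\Delta_K$ and calibrators $f_1,\dots,f_K$, set
\begin{equation}\label{eq:induced}
  A:=\left\{\bp\in[0,\infty)^K:\sum_{k=1}^K\lambda_kf_k(p_k)\ge1\right\},
  \qquad
  F(\bp):=\inf\{\epsilon\in(0,1):\bp\in\epsilon A\},
\end{equation}
where $\inf\varnothing:=1$.
We call $F$ the \emph{induced} function.
If all $\lambda_k$ equal $1/K$ and all $f_k$ equal $f$, we say that $f$ induces $F$.
The set $A$ is a Borel lower set, so $\epsilon A$ increases with $\epsilon$.
If the calibrators are upper semicontinuous, then $A$ is closed, and therefore
\begin{equation}\label{eq:regions}
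  R_\epsilon(F)=\epsilon A\qquad\text{for all }\epsilon\in(0,1).
\end{equation}

\begin{remark}
  Two conventions deserve mention.
  We take $0\cdot\infty=\infty$ in \eqref{eq:induced}, so that with admissible calibrators
  every vector with a zero component lies in $A$, even if some weights vanish.
  In the definition of homogeneity VWW write $F(\bp)\le1$.
  Our requirement is weaker, and it is the one satisfied by functions truncated at $1$,
  such as the Bonferroni function $(K\min\bp)\wedge1$.
\end{remark}

\section{Duality via a finite game}
\label{sec:game}

We use two textbook facts.
The first is the minimax theorem \citep{vN}:
if, in a finite real matrix, every mixture of the rows has an entry $\ge1$,
then some mixture of the columns has all entries $\ge1$.
The second is that the Borel probability measures on a compact metric space
form a weakly compact set, on which $\nu\mapsto\int u\d\nu$ is upper semicontinuous
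for every bounded upper semicontinuous $u$.

\begin{lemma}\label{lem:game}
  Let $B\subseteq(0,\infty)^K$.
  Suppose that for each finite $S\subseteq B$ there is $\epsilon\in(0,1)$
  such that $Q(\bP\in\epsilon S)\le\epsilon$ for all $\bP\in\PPP^K$.
  Then there are $(\lambda_1,\dots,\lambda_K)\in\Delta_K$
  and admissible calibrators $f_1,\dots,f_K$ such that
  $\sum_k\lambda_kf_k(p_k)\ge1$ for all $\bp\in B$.
\end{lemma}

\begin{proof}
  For $\bp\in B$ define the payoff $u_{\bp}(k,x):=1_{\{p_k\le x\}}/x$
  on $\{1,\dots,K\}\times[0,1]$, with $0/0:=0$.
  It is bounded and upper semicontinuous.
  We look for a probability measure $\nu$ with $\int u_{\bp}\d\nu\ge1$ for all $\bp\in B$.
  By weak compactness, it is enough to do so for the points $\bp$
  of an arbitrary nonempty finite set $S\subseteq B$.

  Let $D$ be the finite set of all components of points of $S$,
  and let $\mathbf X$ be any random vector with values in $S$.
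  We claim that $Q(X_k\le x)\ge x$ for some $k$ and some $x\in D$;
  note that such an $x$ is at most $1$.
  If not, there is $\theta\in(1,1/\epsilon)$ with $\theta\,Q(X_k\le x)\le x$
  for all $k$ and all $x\in D$, and hence for all $x\ge0$.
  Let $\bP$ equal $\epsilon\mathbf X$ with probability $\theta\epsilon$
  and $(1,\dots,1)$ otherwise, the choice being independent of $\mathbf X$.
  For $\delta\in(0,1)$ we have
  $Q(P_k\le\delta)=\theta\epsilon\,Q(X_k\le\delta/\epsilon)\le\delta$,
  so $\bP\in\PPP^K$.
  But $Q(\bP\in\epsilon S)\ge\theta\epsilon>\epsilon$, a contradiction.
  The claim is the hypothesis of the minimax theorem for the matrix $u_{\bp}(k,x)$
  with rows $\bp\in S$ and columns $(k,x)$, $x\in D\cap(0,1]$.
  So $\nu$ exists.

  Moving any mass of $\nu$ from $x=0$ to $x=1$ does not decrease the payoffs,
  so assume there is none.
  Put $\nu_k:=\nu(\{k\}\times\cdot)$, $\lambda_k:=\nu_k((0,1])$, $f_k(0):=\infty$, and
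  \[
    \lambda_kf_k(p):=\int_{(0,1]}\frac{1_{\{p\le x\}}}{x}\,\nu_k(\mathrm dx),\qquad p>0
  \]
  (if $\lambda_k=0$, let $f_k$ be any admissible calibrator).
  Each $f_k$ is decreasing, left-continuous, and zero on $(1,\infty)$,
  and it integrates to $1$ by Fubini's theorem.
  Finally, $\sum_k\lambda_kf_k(p_k)=\int u_{\bp}\d\nu\ge1$ for $\bp\in B$.
\end{proof}

\section{Representation of rejection regions}
\label{sec:rep}

The following statement comprises Theorems 5.1 and 5.2 of VWW.

\begin{theorem}\label{th:rep}
  Every admissible homogeneous p-merging function $F$ satisfies
  \[
    R_\epsilon(F)=\epsilon\left\{\bp\in[0,\infty)^K:\sum_{k=1}^K\lambda_kf_k(p_k)\ge1\right\},
    \qquad\epsilon\in(0,1),
  \]
  for some $(\lambda_1,\dots,\lambda_K)\in\Delta_K$ and admissible calibrators $f_1,\dots,f_K$.
  If instead $F$ is admissible within the class of homogeneous symmetric p-merging functions,
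  the same holds with equal weights and equal calibrators.
  Conversely, any weights and calibrators induce a homogeneous p-merging function,
  which is symmetric if the weights are equal and the calibrators are equal.
\end{theorem}

\begin{proof}
  We start with the converse.
  The function $F$ in \eqref{eq:induced} is clearly increasing, Borel, and homogeneous,
  and it is symmetric in the stated case.
  For $\bP\in\PPP^K$ and $0<\epsilon<\delta<1$, Markov's inequality gives
  \[
    Q(F(\bP)\le\epsilon)\le Q(\bP\in\delta A)
    \le\sum_k\lambda_k\E f_k(P_k/\delta)
    \le\sum_k\lambda_k\int_0^1f_k(x/\delta)\d x\le\delta,
  \]
  since the $f_k$ are decreasing.
  Let $\delta\downarrow\epsilon$.

  Now let $F$ be a homogeneous p-merging function.
  The sets $\epsilon^{-1}R_\epsilon(F)$ increase as $\epsilon\downarrow0$,
  so any finite subset of
  \[
    B:=(0,\infty)^K\cap\bigcup_{\epsilon\in(0,1)}\epsilon^{-1}R_\epsilon(F)
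  \]
  lies in one of them, and Lemma~\ref{lem:game} applies to $B$.
  Let $F^*$ be induced by the resulting weights and calibrators.
  The set $A$ in \eqref{eq:induced} contains $B$ and all vectors with a zero component.
  Hence $R_\epsilon(F)\subseteq\epsilon A$ for all $\epsilon\in(0,1)$, and so $F^*\le F$.
  If $F$ is admissible, then $F=F^*$, and \eqref{eq:regions} is the required representation.

  If $F$ is symmetric, so is $B$.
  Summing the inequality of Lemma~\ref{lem:game} over the $K$ cyclic shifts of $\bp$
  gives $\frac1K\sum_kf(p_k)\ge1$ on $B$
  for the admissible calibrator $f:=\sum_k\lambda_kf_k$.
  Let $F^*$ be induced by $f$, and conclude in the same way.
\end{proof}

\section{A sufficient condition for admissibility}
\label{sec:adm}

For a calibrator $f$ and $\eta\in[0,1/K]$, put $\tau:=1-(K-1)\eta$ and
\begin{equation}\label{eq:g}
  g(x):=
  \begin{cases}
    K & \text{if }0\le x\le\eta,\\
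    f\bigl((x-\eta)/(1-K\eta)\bigr) & \text{if }\eta<x\le\tau,\\
    0 & \text{if }x>\tau.
  \end{cases}
\end{equation}
The next result is Theorem 6.2 of VWW.

\begin{theorem}\label{th:adm}
  Let $f$ be an admissible calibrator that is strictly convex or strictly concave on $(0,1]$,
  with $f(1)=0$ and $a:=f(0+)\in(K/(K-1),K]$.
  Then $f$ induces an admissible p-merging function,
  and so does $g$ in \eqref{eq:g} for every $\eta\in[0,1/K]$.
\end{theorem}

The work is done by the following lemma.
Its hypotheses on $\phi$ are evidently satisfied by the multiples of $y-\mu$,
and it says that there are essentially no other examples.

\begin{lemma}\label{lem:linear}
  Let $h$ be a strictly monotone probability density on $(0,a)$
  whose mean $\mu$ satisfies $a/K\le\mu\le a-a/K$.
  Let $\phi:(0,a)\to\R$ be a bounded Borel function such that $\int_0^a\phi h\le0$ and
  \begin{equation}\label{eq:plane}
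    \phi(y_1)+\dots+\phi(y_K)\ge0
    \qquad\text{whenever}\qquad y_1+\dots+y_K=K\mu.
  \end{equation}
  Then, for some constant $c$, $\phi(y)=c(y-\mu)$ almost everywhere.
\end{lemma}

\begin{proof}
  Reflecting $y\mapsto a-y$ if necessary, assume that $h$ is strictly decreasing,
  so that $2\mu<a\le K\mu$.
  Let $\Phi(y):=\int_0^y\phi$.

  Adding a multiple of $y-\mu$ to $\phi$ preserves the hypotheses
  and adds a multiple of $y(y-2\mu)$ to $\Phi$.
  This quadratic is negative on $(0,2\mu)$ and positive on $(2\mu,a]$.
  So, as the coefficient runs through $\R$, the difference
  $\min_{[0,2\mu]}\Phi-\min_{[2\mu,a]}\Phi$ varies continuously from $+\infty$ to $-\infty$,
  and we may assume that it is zero.
  Then $\Phi$ has a global minimizer $t\ge2\mu$,
  and its \emph{smallest} global minimizer $s$ satisfies $s\le2\mu$.
  The mean value of $\phi$ over an interval with right endpoint $t$ is $\le0$,
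  and over an interval with right endpoint $s$ it is $<0$.

  We claim that $s=0$.
  If $\mathbf u,\mathbf v\in[0,a]^K$ both have sum $K\mu$ and differ in every component,
  then integrating \eqref{eq:plane} along the open segment between them gives
  \begin{equation}\label{eq:segment}
    \sum_{k=1}^K\bigl(\text{mean value of $\phi$ between $u_k$ and $v_k$}\bigr)\ge0.
  \end{equation}
  For $s>0$ we exhibit a segment violating \eqref{eq:segment}.

  Suppose $\mu<s\le2\mu$.
  Let $u_1<\dots<u_K$ be the arithmetic progression from $2\mu-s$ to $s$,
  and let $\mathbf v:=(u_2,\dots,u_K,u_1)$.
  The sum in \eqref{eq:segment} is $K$ times the mean value of $\phi$ over $[2\mu-s,s]$,
  which is negative.

  Suppose $0<s\le\mu$.
  There is a vector $\mathbf u$ with sum $K\mu$ such that
  \[
    0<u_1<t,\qquad u_2,\dots,u_K\in\{s,t\},\qquad u_K=s.
  \]
  Indeed, start with $u_2=\dots=u_K=s$, for which $u_1\ge\mu$.
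  While $u_1\ge t$, change one of $u_2,\dots,u_{K-1}$ from $s$ to $t$;
  this lowers $u_1$ by $t-s$ and leaves it positive.
  We reach $u_1<t$ at the latest when all of them have been changed,
  because $(K-1)t+s>K\mu$.
  Now put
  \[
    \mathbf v:=(t,\theta u_2,\dots,\theta u_K),
    \qquad\theta:=\frac{K\mu-t}{K\mu-u_1}\in[0,1),
  \]
  which also has sum $K\mu$.
  Every interval in \eqref{eq:segment} has right endpoint $s$ or $t$,
  and the last one has right endpoint $s$.
  The sum is again negative.

  Thus $s=0$, that is, $\Phi\ge0$.
  As $h$ is strictly decreasing, we can write $h(y)=\rho([y,a])$ almost everywhere
  for a measure $\rho$ on $(0,a]$ that charges every open subinterval.
  By Fubini's theorem, $\int\Phi\d\rho=\int\phi h\le0$.
  Since $\Phi$ is continuous and nonnegative, $\Phi=0$, and so $\phi=0$ almost everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:adm}]
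  The condition on $a$ forces $K\ge3$.
  For $\eta=0$ the functions $f$ and $g$ induce the same p-merging function,
  so it suffices to consider $g$, which is an upper semicontinuous calibrator.
  Let $F$ be induced by $g$; its rejection regions are $\epsilon A$,
  where $A=\{\bp:\sum_kg(p_k)\ge K\}$.

  Let $G\le F$ be a p-merging function, and fix $\epsilon\in(0,1)$.
  Apply Lemma~\ref{lem:game} to $B:=(0,\infty)^K\cap\epsilon^{-1}R_\epsilon(G)$,
  and put $e_k:=(\lambda_kf_k)\wedge1$ on $(0,\infty)$.
  The $e_k$ are decreasing, vanish on $(1,\infty)$, and satisfy
  \begin{equation}\label{eq:e}
    \sum_k\int_0^1e_k\le1,
    \qquad
    \sum_ke_k(p_k)\ge1\quad\text{for }\bp\in B\supseteq A\cap(0,\infty)^K.
  \end{equation}
  We will show that $e_k=g/K$ for every $k$.
  This gives $B\subseteq A$, and since $A$ contains all vectors with a zero component,
  $R_\epsilon(G)=R_\epsilon(F)$.
  As $\epsilon$ is arbitrary and $G\le F\le1$, we then have $G=F$.

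  If $\eta>0$, the permutations of $(\eta,2,\dots,2)$ lie in $A$, so $e_k=1$ on $(0,\eta]$.
  Hence, for every $\eta$,
  \begin{equation}\label{eq:budget}
    \sum_k\int_\eta^1e_k\le1-K\eta.
  \end{equation}
  For $\eta=1/K$ this forces $e_k=0$ on $(\eta,\infty)$, and we are done.
  Assume $\eta<1/K$.

  The function $f$ is a decreasing bijection from $(0,1)$ onto $(0,a)$.
  For $U$ uniform on $(0,1)$, the random variable $f(U)$ has mean $1$
  and density $h=-(f^{-1})'_+$, which is strictly monotone
  because $f^{-1}$ is strictly convex or strictly concave.
  Define $\xi(y):=\eta+(1-K\eta)f^{-1}(y)$ for $y\in(0,a)$ and $\xi(0):=2$,
  so that $g(\xi(y))=y$ on $[0,a)$.
  The functions $\phi_k:=e_k\circ\xi$ are increasing on $[0,a)$ with $\phi_k(0)=0$,
  and \eqref{eq:e} gives
  \begin{equation}\label{eq:phi}
    \sum_k\phi_k(y_k)\ge1
    \qquad\text{for all }\mathbf y\in[0,a)^K\text{ with }\sum_ky_k=K.
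  \end{equation}

  Let $\sigma:=\sum_k\phi_k$.
  Summing \eqref{eq:phi} over the cyclic shifts of $\mathbf y$
  gives $\sum_k\sigma(y_k)\ge K$.
  Since $\xi(f(U))$ is uniform on $(\eta,\tau)$, \eqref{eq:budget} gives
  \begin{equation}\label{eq:mean}
    \int_0^a\sigma h=\frac1{1-K\eta}\sum_k\int_\eta^\tau e_k\le1.
  \end{equation}
  Lemma~\ref{lem:linear}, applied with $\mu=1$ to $\sigma-1$, yields
  $\sigma(y)=1+c(y-1)$ almost everywhere on $(0,a)$,
  and hence everywhere on $(0,a)$, as $\sigma$ is monotone.
  In particular, \eqref{eq:mean} is an equality,
  so $e_k=0$ on $(\tau,\infty)$ by \eqref{eq:budget}.

  It remains to identify the $\phi_k$.
  The map $T(y):=(K-y)/(K-1)$ sends $[0,a)$ into $(0,a)$, because $K/(K-1)<a\le K$.
  Using \eqref{eq:phi} with $y$ in position $k$ and $T(y)$ in the other positions, we get
  \begin{equation}\label{eq:T}
    \phi_k(y)-\phi_k(T(y))\ge1-\sigma(T(y)).
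  \end{equation}
  At $y=0$, the sum of these inequalities over $k$ reads $(K-1)\sigma(T(0))\ge K$,
  that is, $c\ge1$.
  On the other hand, $\sigma\ge0$ gives $c\le1$.
  So $\sigma(y)=y$ on $[0,a)$.

  Put $d_k(y):=\phi_k(y)-y/K$, so that $\sum_kd_k=0$.
  Each $d_k$ is continuous, since the $\phi_k$ are increasing and have a continuous sum.
  As $1-T(y)=(y-T(y))/K$, inequality \eqref{eq:T} says that $d_k(y)\ge d_k(T(y))$.
  The iterates of $T$ converge to $1$ because $K\ge3$, and so $d_k(y)\ge d_k(1)$.
  Both sides sum to zero over $k$, so equality holds, and $d_k\equiv d_k(0)=0$.
  Thus $e_k=g/K$ on $(\eta,\tau)$, and at $\tau$ both functions vanish by monotonicity.
  The remaining points were dealt with above.
\end{proof}

\section{The arithmetic mean}
\label{sec:arith}

This section is not needed for the two theorems.
The calibrator $f(x):=(2-2x)_+$, $x>0$, with $f(0):=\infty$,
induces the function denoted $F^*_{1,K}$ by VWW,
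which improves on twice the arithmetic mean.
They conjectured that it is admissible for $K\ge3$;
their method fails here because a perturbed uniform density need not be monotone.
Our proof needs only a substitute for Lemma~\ref{lem:linear}.
We obtain it from Archimedes' theorem that a coordinate of a uniform point
on the unit sphere in $\R^3$ is uniform on $(-1,1)$.
(Rotation invariance is a known source of constant sums;
compare the elliptical distributions in \citet{WW16}.)

\begin{proposition}\label{pr:arith}
  For $K\ge3$, the p-merging function $F^*_{1,K}$ is admissible.
\end{proposition}

\begin{proof}
  The proof of Theorem~\ref{th:adm} applies with $a=2$, $\eta=0$, and $h$ uniform,
  except for the appeal to Lemma~\ref{lem:linear}.
  Put $\psi(z):=\sigma(1+z)-1$ on $(-1,1)$.
  This function is bounded and increasing, $\int\psi\le0$,
  and $\sum_k\psi(z_k)\ge0$ whenever $\sum_kz_k=0$.
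  We must show that $\psi(z)=cz$ almost everywhere.

  Let $W$ be the set of $\mathbf z\in(-1,1)^K$ with sum zero
  for which each of the numbers $(1-z_k^2)^{1/2}$ is less than the sum of the others.
  Every $z\in(-1,1)$ is the last component of a point of $W$:
  take the other components equal to $-z/(K-1)$.
  For $\mathbf z\in W$ these numbers are the side lengths of a closed planar polygon,
  so there are unit vectors $v_1,\dots,v_K\in\R^3$ with sum zero
  and third coordinates $z_1,\dots,z_K$.
  The function $\omega\mapsto\sum_k\psi(\langle v_k,\omega\rangle)$
  is nonnegative almost everywhere on the unit sphere, and its mean is $\frac K2\int\psi\le0$.
  So $\int\psi=0$, and the function vanishes almost everywhere.
  Letting $\omega\to(0,0,1)$ through its zeros,
  we get $\sum_k\psi(z_k)=0$ if $\psi$ is continuous at every $z_k$,
  and hence for almost all $\mathbf z\in W$.

  In the coordinates $z_1,\dots,z_{K-1}$ the set $W$ is open.
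  Applying $\partial_1\partial_2$ in the sense of distributions
  removes all terms but the last and gives $\psi''(z_K)=0$ on $W$.
  Therefore $\psi''=0$ on $(-1,1)$, so $\psi$ is affine almost everywhere, with integral zero.
\end{proof}

Strictness cannot, however, simply be deleted from Theorem~\ref{th:adm}.

\begin{example}\label{ex:broken}
  Let $K\ge3$, and let $f$ be the admissible calibrator whose graph over $(0,1]$
  is the broken line through $(0,K)$, $(1/K,1)$, and $(1,0)$.
  It is convex, with $f(0+)=K$ and $f(1)=0$.
  The inequality $\sum_kf(p_k)\ge K$ implies $\min\bp\le1/K$,
  and it fails at $(1/K,2,\dots,2)$.
  So the induced function is strictly dominated by the Bonferroni function.
\end{example}

\section{Concluding remarks}

Both main theorems of VWW follow from two short lemmas:
one produces calibrators from a finite game,
and the other shows that they are unique in the strictly convex and strictly concave cases.
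Lemma~\ref{lem:linear} implies that $\int\phi h\ge0$
for every bounded Borel $\phi$ satisfying \eqref{eq:plane},
which is the dual form of the theorem of \citet{WW11} for strictly monotone densities.
Its description of the case of equality is what lets us work with a single density
in place of $K$ perturbed ones.

We leave two questions.
First, is Example~\ref{ex:broken} the only convex admissible calibrator
with $f(0+)\le K$ and $f(1)=0$ that induces an inadmissible function for a given $K\ge3$?
Second, does the minimum argument extend to different marginals?
That would give an analytic proof of the full theorem of \citet{WW16},
which we have bypassed and not reproved.

\end{document}
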